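\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cW{\mathcal{W}}
\newcommand\w{\mathrm{w}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lim}{Lim}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\begin{document}
\title{Arveson's index extends to product systems of type III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
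We introduce Weyl systems, an intrinsically defined class of product systems containing those of all generalized CCR flows.
We show that every subsystem of a Weyl system is a tensor factor with an exponential complement, that the Weyl subsystems of an arbitrary product system generate a Weyl subsystem, and that passing to this subsystem commutes with tensor products.
This gives an additive cocycle conjugacy invariant that equals Arveson's index for spatial $E_0$-semigroups and Izumi's index for generalized CCR flows.
We also describe all contractive morphisms between Weyl systems.
\end{abstract}

\maketitle

\section{Introduction}
W. Arveson showed that $E_0$-semigroups on $\B(H)$, up to cocycle conjugacy, correspond exactly to product systems of Hilbert spaces (see \cite{Arv3}).
His theory of the numerical index, a subject initiated by R. Powers \cite{P2}, rests on two theorems.
The units of a product system generate an exponential subsystem, the type I part, whose multiplicity is the index \cite{Arv1}.
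The type I part of a tensor product is the tensor product of the type I parts, and so the index is additive \cite{Arv2}.
Units are also the tool with which B. V. R. Bhat \cite{B2} determined the subsystems and the positive contractive endomorphisms of exponential systems.

These results say nothing about systems of type III, which have no units.
Such systems were constructed by Powers \cite{P1}, by B. Tsirelson \cite{T}, by M. Izumi and R. Srinivasan \cite{IS1}, \cite{IS2}, and recently by R. Floricel \cite{F}.
Several invariants distinguish between examples (see \cite{I3}), but the index of a type III system is infinite by convention, and it has been regarded as having no good meaning \cite{Sk}.

Tsirelson's examples arise from sum systems in the sense of Bhat and Srinivasan \cite{BS}, and the corresponding $E_0$-semigroups are the generalized CCR flows \cite{IS1}.
Izumi \cite{I2} proved that every sum system is generated by its addits.
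He deduced that its product system is of type I or III, and he defined the index of a sum system as the dimension of the space of real addits.
That number is defined through one-particle data, so one may ask whether it belongs to an index theory of product systems.

In this paper we construct such a theory, with gauge cocycles taking over the role of units.
We call a product system a \emph{Weyl system} if its gauge cocycles with H\"older paths of exponent greater than $1/3$, localized to intervals, act irreducibly.
These cocycles automatically commute up to scalars, and half the rank of the commutator form is an invariant.
Every sum system gives a Weyl system, for which this invariant is Izumi's index (Proposition \ref{sum}).
Our main results are the following, and none of them assumes that the index is finite.
\begin{itemize}
\item Every subsystem $F$ of a Weyl system $E$ is a Weyl system, and $E$ is the tensor product of $F$ and an exponential system (Theorem \ref{split}).
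\item If an arbitrary product system $E$ has a Weyl subsystem, it has a largest one, $E^\w$. Otherwise we put $E^\w=0$. For spatial $E$, this is the type I part (Theorem \ref{part}).
\item The equality $(E_1\otimes E_2)^\w=E_1^\w\otimes E_2^\w$ holds for all product systems (Theorem \ref{tensor}).
\end{itemize}
We obtain an index $\Ind E\in\{0,1,\dots,\infty\}$ that extends both Arveson's and Izumi's, is monotone under inclusions, and satisfies
$$\Ind(E_1\otimes E_2)=\Ind E_1+\Ind E_2$$
(Theorem \ref{index}).
It takes every positive integer value on type III systems.
In the last section we show that every contractive morphism between Weyl systems is the vacuum compression of an isomorphism, and that a generalized CCR flow has no tensor factor of type II.
When $E^\w=0$ the value $\Ind E=\infty$ remains a convention; see Remark \ref{scope}.

Two estimates drive the proofs.
One is the classical fact that a commutator of operators near $1$ is much nearer to $1$; it produces the exponent $1/3$, as in the theory of rough paths.
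The other, Lemma \ref{leak}, says that a multiplicative family which leaves a saturated subsystem at rate $O(\sqrt t)$ does not leave it at all.
Saturation is defined by a relative version of the roots of Bhat, J. M. Lindsay and M. Mukherjee \cite{BLM}.
The idea of studying a subsystem through its commuting local projections is due to Tsirelson \cite{T} and V. Liebscher \cite{L}, and the use of Weyl operators as automorphisms comes from \cite{BS}, \cite{IS1}, \cite{I2}.

\section{Preliminaries and notation}
Hilbert spaces are separable, and inner products are linear in the first variable.
We fix a free ultrafilter on $\mathbb N$ and write $\Lim x_n$ for the weak operator limit of a bounded sequence along it.
Note that $\Lim(x_n\otimes y_n)=\Lim x_n\otimes\Lim y_n$.

\subsection{Local algebras}
We refer to \cite{Arv3} for product systems, and we allow the trivial system, whose fibres are one-dimensional.
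The exponential system with multiplicity space $K$ is denoted by $\Gamma_K$.
Its fibres are the symmetric Fock spaces $\Gamma(L^2((0,t),K))$, with vacuum vector $\Phi$.

By Arveson's existence theorem, a product system $E$ is the product system of an $E_0$-semigroup $\alpha$ on some $\B(H)$.
For a bounded interval $I=(a,b)$ we put
$$\cA(I)=\alpha_a\big(\alpha_{b-a}(\B(H))'\big).$$
We identify $\cA(0,t)$ with $\B(E(t))$, so that $x\otimes y=x\alpha_s(y)$ for $x\in\cA(0,s)$ and $y\in\cA(0,t)$.
Given a family $x_t\in\cA(0,t)$, we write $x_I=\alpha_a(x_{b-a})$.
The family is \emph{multiplicative} if $x_{s+t}=x_s\otimes x_t$, and in that case we put $x_\emptyset=1$.

For a normal functional $\rho$, the map $t\mapsto\rho\circ\alpha_t$ is norm continuous.
Hence $(t,x)\mapsto\alpha_t(x)$ is jointly strongly continuous on bounded sets.
The following standard observation says that normal states cannot be distinguished on short intervals.

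\begin{lemma}\label{germ}
Let $\omega,\omega'$ be normal states of $\B(H)$ and let $r>0$.
\begin{itemize}
\item[(1)] As $t\to0$, we have $\|(\omega\circ\alpha_a-\omega'\circ\alpha_b)|_{\cA(0,t)}\|\to0$ uniformly in $a,b\in[0,r]$.
\item[(2)] Let $x_t\in\cA(0,t)$ be contractions, given for a set of $t$ accumulating at $0$, with $\omega(x_t)\to1$.
Then $\sup_{a\le r}\|\alpha_a(x_t)\xi-\xi\|\to0$ for every $\xi\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
The union of the algebras $\alpha_t(\B(H))$, $t>0$, is weakly dense, so $\bigcap_t\cA(0,t)=\C$.
By weak compactness of the unit ball, $\|\rho|_{\cA(0,t)}\|\to0$ for every normal $\rho$ with $\rho(1)=0$.
This convergence is uniform on norm compact sets of such functionals, which gives (1).
For a unit vector $\xi$, part (1) shows $\inpr{\alpha_a(x_t)\xi}{\xi}\to1$ uniformly, and (2) follows.
\end{proof}

A \emph{gauge cocycle} is a strongly continuous multiplicative family of unitaries $U_t\in\cA(0,t)$, $t\geq0$.
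The gauge cocycles form a group under the pointwise product.
We call those of the form $e^{iat}1$ scalar.
We use two facts from \cite[Chapters 2 and 3]{Arv3}: a measurable unitary $\alpha$-cocycle is strongly continuous, and every Borel 2-cocycle on $(0,\infty)$ with values in the unit circle is the coboundary of a Borel function.

As in \cite{I2}, isomorphisms of product systems need not be assumed measurable, because the existence of an isomorphism implies the existence of a measurable one \cite{L}.
Gauge cocycles, and the notions defined in Section \ref{weyl}, involve only the algebras $\B(E(t))$ and their tensor decompositions.
They are therefore transported by any isomorphism.

\subsection{Subsystems and tensor products}
A \emph{subsystem} $F\subset E$ is a family of non-zero closed subspaces with $F(s+t)=F(s)\otimes F(t)$.
Equivalently, it is a multiplicative family of non-zero projections $P_t\in\cA(0,t)$.
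As $t$ decreases to $0$, the projections $P_t$ increase to a non-zero scalar, that is, to $1$.
By Lemma \ref{germ}, $P_I\to1$ strongly as $|I|\to0$, uniformly for $I$ in a bounded set.
Thus $t\mapsto P_t$ is strongly continuous and $F$ is a product system.
We identify $\B(F(t))$ with $P_t\cA(0,t)P_t$.
The one-dimensional subsystems are those spanned by units.

\begin{lemma}\label{polar}
Let $F,F'\subset E$ be subsystems with projections $P_t,Q_t$.
Then $Q_tP_t\ne0$ for all $t$, and some subsystem of $F$ is isomorphic to a subsystem of $F'$.
\end{lemma}

\begin{proof}
The family $Q_tP_t$ is multiplicative and tends to $1$ as $t\to0$, so it never vanishes.
The partial isometries in its polar decomposition are multiplicative as well, and they give the isomorphism.
\end{proof}

For $x\in\B(H_1\otimes H_2)$, we denote by $x^{ij}$ the operator on $H_1^{\otimes m}\otimes H_2^{\otimes m}$ that acts as $x$ on the $i$-th copy of $H_1$ and the $j$-th copy of $H_2$.

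\begin{lemma}\label{swap}
If $x\neq0$ and $x^{11}x^{22}=\lambda x^{12}x^{21}$ for a scalar $\lambda$, then $x$ is an elementary tensor.
\end{lemma}

\begin{proof}
Choose normal functionals with $(\varphi\otimes\psi)(x)\ne0$ and apply them to the second copies.
We get $(\varphi\otimes\psi)(x)\,x=\lambda(\id\otimes\psi)(x)\otimes(\varphi\otimes\id)(x)$.
\end{proof}

\subsection{Sum systems}
We use sum systems $G=(\{G_{a,b}\},\{S_t\})$ in the sense of \cite{IS1}, \cite{I2}.
The product system of $G$ has fibres $E(t)=\Gamma(G_{0,t}^\C)$, where $G_{0,t}$ is a real Hilbert space.
The systems obtained in this way are exactly the product systems of generalized CCR flows \cite{IS1}.
The shift sum system of index $\dim K$ gives $\Gamma_K$.

The only further property we need is the following form of Izumi's divisibility theorem.
Here $W(\cdot)$ denotes the Weyl operators on $E(1)$.
For $I=(r,s)$, our $x_I(p)$ and $y_I(p)$ are the vectors $x(p)_{r,s}$ and ${}^1y(p)'_{r,s}$ of \cite{I2}.

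\begin{theorem}[{\cite[Sections 3 and 4]{I2}}]\label{izumi}
There exist a real Hilbert space $\cK$ of dimension $\ind G$, and linear maps $x_I,y_I:\cK\to G_{0,1}$ for the intervals $I\subset(0,1)$, with the following properties.
\begin{itemize}
\item[(1)] For each $p\in\cK$ there are gauge cocycles $U^p$ and $V^p$ with $U^p_I=W(x_I(p))$ and $V^p_I=W(iy_I(p))$.
\item[(2)] $\inpr{x_I(p)}{y_J(q)}=|I\cap J|\inpr{p}{q}$.
\item[(3)] The vectors $x_I(p)$ are total in $G_{0,1}$, and so are the vectors $y_I(p)$.
\end{itemize}
\end{theorem}

\section{Weyl systems}\label{weyl}
Let $\cD_n$ be the partition of $(0,1)$ into $2^n$ intervals of equal length.
We call the members of these partitions \emph{cells}.
A \emph{dyadic interval} is any subinterval of $(0,1)$ with dyadic rational endpoints.
For such an interval $J$, for large $n$, and for $c\in\cA(0,2^{-n})$, we put
$$c^{\otimes J}=\prod_{I\in\cD_n,\ I\subset J}\alpha_{\inf I}(c).$$

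\subsection{H\"older cocycles}
For a gauge cocycle $U$, the unitaries $U_I$ commute with each other.
We identify the von Neumann algebra they generate with an $L^\infty$ space and regard them as random variables.

\begin{definition}
A gauge cocycle $U$ is \emph{H\"older} if, for some $\kappa>1/3$,
$$\sup_{I\text{ a cell}}|I|^{-\kappa}|U_I-1|<\infty\quad\text{almost everywhere}.$$
We denote by $\cW(E)$ the group generated by the H\"older cocycles.
A subset of $\cW(E)$ is \emph{generating} if the operators $U_J$, for $U$ in the subset and $J$ dyadic, generate $\cA(0,1)$.
We call $E$ a \emph{Weyl system} if $\cW(E)$ is generating.
\end{definition}

\begin{lemma}\label{approx}
For every $U\in\cW(E)$ there are unitaries $u_n\in\cA(0,2^{-n})$ such that $\|1-u_n\|=o(2^{-n/3})$ and $u_n^{\otimes J}\to U_J$ $*$-strongly for every dyadic interval $J$.
\end{lemma}

\begin{proof}
The conclusion passes to products and inverses, so let $U$ be H\"older with exponent $\kappa$.
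Take $1/3<\kappa'<\kappa$.
Put $u_n=g_n(U_{2^{-n}})$, where $g_n(z)=z$ if $|z-1|\le2^{-\kappa'n}$ and $g_n(z)=1$ otherwise.
At almost every point, $u_n^{\otimes J}=U_J$ for all large $n$.
The bounded convergence theorem finishes the proof.
\end{proof}

\begin{lemma}\label{second}
Let $M$ be a subsystem of a Weyl system $E$, and let $d_n\in\B(M(2^{-n}))$ be contractions with $\|1-d_n\|=o(2^{-2n/3})$.
Then $\Lim d_n^{\otimes(0,t)}$ is a scalar operator on $M(t)$ for every dyadic $t\in(0,1]$.
\end{lemma}

\begin{proof}
Extending $d_n$ by the identity on the orthogonal complement, we may assume $M=E$.
Let $U$ and $u_n$ be as in Lemma \ref{approx}.
Exchanging the two operators one cell at a time, we get
$$\|[d_n^{\otimes(0,t)},u_n^{\otimes J}]\|\le2^n\|[d_n,u_n]\|\le2^{n+1}\|1-d_n\|\,\|1-u_n\|\to0.$$
Since $u_n^{\otimes J}\to U_J$ $*$-strongly, the limit in question commutes with $U_J$.
It therefore lies in the centre of $\cA(0,1)$.
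\end{proof}

\begin{prop}\label{ccr}
Let $E$ be a Weyl system.
There is an antisymmetric form $\sigma:\cW(E)\times\cW(E)\to\R$, a homomorphism in each variable, such that
$$U_tV_t=e^{it\sigma(U,V)}V_tU_t.$$
If $\sigma(U,V)=0$ for all $V$ in a generating set, then $U$ is scalar.
\end{prop}

\begin{proof}
Choose $u_n,v_n$ for $U,V$ by Lemma \ref{approx}.
Lemma \ref{second}, applied to $d_n=u_nv_nu_n^*v_n^*$, shows that the gauge cocycle $UVU^*V^*$ is scalar at $t=1$.
The tensor factors of a non-zero scalar operator are scalars, so this cocycle is scalar for all $t$.
This defines $\sigma$, and its algebraic properties hold because the commutators are central.
Under the last assumption, $U_1$ commutes with a set of generators of $\cA(0,1)$.
\end{proof}

\begin{definition}
The \emph{index} $\Ind E$ of a Weyl system is half the supremum of the ranks of the real antisymmetric matrices $(\sigma(U_i,U_j))_{i,j}$, taken over all finite families in $\cW(E)$.
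\end{definition}

The index lies in $\{0,1,\dots,\infty\}$.
By Proposition \ref{ccr}, the trivial system is the only Weyl system of index $0$.

\begin{prop}\label{sum}
The product system $E$ of a sum system $G$ is a Weyl system, and $\Ind E=\ind G$.
In particular, $\Gamma_K$ is a Weyl system of index $\dim K$.
\end{prop}

\begin{proof}
We use Theorem \ref{izumi}.
Let $p\ne0$.
We show that $U^p$ is H\"older; the same argument applies to $V^p$.
Write $U^{rp}_I=e^{irX_I}$ for $r\in\R$, and extend the vacuum state of $\cA(0,1)$ to a normal state $\omega$ of $\B(H)$.
In this state the $X_I$ form a centred Gaussian family, additive in $I$.
Their variances $v(I)=\|x_I(p)\|^2$ are positive by Theorem \ref{izumi}(2).

By Lemma \ref{germ}, the laws of $X_I$ and $X_{(0,t)}$ for $|I|=t$ become uniformly close in total variation as $t\to0$.
Hence $v(I)/v(0,t)\to1$ uniformly.
Next compare $\omega$ with the product of its restrictions to $\cA(0,\frac12)$ and $\cA(\frac12,1)$.
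Lemma \ref{germ} shows that the joint law of $X_{(1/2-t,1/2)}$ and $X_{(1/2,1/2+t)}$ becomes close in total variation to the product of its marginals.
So their correlation coefficient tends to $0$.
Together these facts give $v(0,2t)/v(0,t)\to2$, and therefore
$$\max_{I\in\cD_n}v(I)=2^{-n+o(n)}.$$
By the Gaussian tail bound and the Borel--Cantelli lemma, almost surely $|X_I|\le|I|^{2/5}$ for all but finitely many cells.
The vacuum is cyclic, and hence separating, for each of the abelian algebras $W(G_{0,1})''$ and $W(iG_{0,1})''$.
Thus $U^p$ and $V^p$ are H\"older.
They form a generating set by Theorem \ref{izumi}(3) and the irreducibility of the Fock representation.

For $\xi=(p,q)\in\cK\oplus\cK$, put $W^\xi=U^pV^q$.
The map $\xi\mapsto W^\xi$ is a homomorphism modulo scalar cocycles.
By Theorem \ref{izumi}(2), $\sigma(W^\xi,W^\eta)$ is a non-degenerate symplectic form on $\cK\oplus\cK$, so $\Ind E\ge\dim\cK$.
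Suppose that $\dim\cK<\infty$, and let $U\in\cW(E)$.
The function $\eta\mapsto\sigma(U,W^\eta)$ is additive.
It is Borel, because $e^{it\sigma(U,W^\eta)}$ is continuous in $\eta$ for each $t\le1$.
Hence it is linear, and it equals $\sigma(W^\xi,W^\eta)$ for some $\xi$.
By Proposition \ref{ccr}, $U$ and $W^\xi$ differ by a scalar cocycle.
This gives $\Ind E=\dim\cK$.
\end{proof}

\subsection{Tensor factors}
The next result is an analogue of Cram\'er's theorem on the independent summands of a Gaussian variable.

\begin{theorem}\label{cramer}
The tensor product $E_1\otimes E_2$ is a Weyl system if and only if $E_1$ and $E_2$ are Weyl systems.
In that case $\Ind(E_1\otimes E_2)=\Ind E_1+\Ind E_2$.
\end{theorem}

\begin{proof}
If $U$ is H\"older, so is $U\otimes1$.
Hence a tensor product of Weyl systems is a Weyl system.

Assume that $E_1\otimes E_2$ is a Weyl system, and let $U,V$ be H\"older cocycles of it.
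We work in the Weyl system $E_1^{\otimes4}\otimes E_2^{\otimes4}$.
The copies of $E_1$ and those of $E_2$ can be permuted separately.
So $\sigma(U^{ij},V^{kl})$ depends on the indices only through whether $i=k$ and whether $j=l$, and it vanishes when neither equality holds.
Put
$$Z=U^{11}U^{22}(U^{12}U^{21})^*.$$
Then
$$\sigma(Z,V^{13})=\sigma(U^{11},V^{13})-\sigma(U^{12},V^{13})=0,$$
and in the same way $\sigma(Z,V^{24})=\sigma(Z,V^{31})=\sigma(Z,V^{42})=0$.
The pairs $13,24,31,42$ use each of the eight factors once, so these cocycles form a generating set as $V$ varies.
Thus $Z$ is scalar, and Lemma \ref{swap} gives $U_t=A_t\otimes B_t$ with unitaries $A_t,B_t$.

We can choose $A_t$ to be Borel in $t$, by normalizing the first non-zero slice of $U_t$ along a fixed dense sequence of normal functionals.
Then $A$ is multiplicative up to a Borel 2-cocycle.
After a change of phases, $A$ is a gauge cocycle, and hence so is $B$.

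We claim that $A$ is H\"older.
Let $\kappa\in(1/3,1)$ be an exponent for $U$.
In a product of faithful normal states, the families $(A_I)$ and $(B_I)$ are independent.
By Fubini's theorem we can fix a sample $(\overline{z_I})$ of $(B_I)$, multiplicative under bisection of cells, and a constant $C$, such that with probability at least $3/4$
$$|A_I-z_I|\le C|I|^\kappa\quad\text{for all cells }I.$$
We choose the sample so that, in addition, $\sup_I|I|^{-\kappa}|A_I-z_I|<\infty$ almost surely.
For large $n$, the laws of the $A_I$ with $I\in\cD_n$ are uniformly close in total variation by Lemma \ref{germ}.
The discs of radius $C2^{-\kappa n}$ about the corresponding $z_I$ therefore meet pairwise, and
$$|z_I-z_{I'}|\le2C2^{-\kappa n},\quad I,I'\in\cD_n.$$
Since $A_t\to1$, we may write $z_{(0,2^{-n})}=e^{i\theta_n}$ with $\theta_n\to0$.
Multiplicativity gives $\theta_{n+1}=\theta_n/2+O(2^{-\kappa n})$, and so $\theta_n=O(2^{-\kappa n})$ because $\kappa<1$.
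Hence $\sup_I|I|^{-\kappa}|z_I-1|<\infty$, which proves the claim.
By symmetry $B$ is H\"older too.

The operators $A_J\otimes B_J$ obtained in this way generate $\B(E_1(1)\otimes E_2(1))$, so both $E_1$ and $E_2$ are Weyl systems.
Moreover, $\cW(E_1\otimes E_2)$ consists of the cocycles $A\otimes B$ with $A\in\cW(E_1)$ and $B\in\cW(E_2)$, and
$$\sigma(A\otimes B,A'\otimes B')=\sigma(A,A')+\sigma(B,B').$$
The ranks therefore add.
\end{proof}

\section{Saturated subsystems}
In this section $E$ is an arbitrary product system.

\subsection{Roots}
When $F$ is spanned by a unit, the following notion reduces to that of \cite{BLM}.

\begin{definition}
Let $F\subset E$ be a subsystem with projections $P_t$.
A \emph{root} of $F$ in $E$ is a family $R_t\in(1-P_t)\cA(0,t)P_t$, $t>0$, such that $\sup_t t^{-1/2}\|R_t\|<\infty$ and
\begin{equation}\label{root}
R_{s+t}=R_s\otimes P_t+P_s\otimes R_t.
\end{equation}
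We say that $F$ is \emph{saturated} in $E$ if its only root is $0$.
\end{definition}

By (\ref{root}), we have $R_t=\sum_IR_IP_t$ for every finite partition of $(0,t)$ into intervals.

\begin{prop}\label{hull}
The roots of $F$ form a separable Hilbert space $K$.
The map $x\otimes\Phi\mapsto x$ extends to an isomorphism of $F\otimes\Gamma_K$ onto a saturated subsystem $\widehat F$ of $E$.
\end{prop}

\begin{proof}
For roots $R,R'$, put $D_t=R_t'^*R_t$.
Then $D_{s+t}=D_s\otimes P_t+P_s\otimes D_t$, and $\|D_t\|\le Ct$ for some $C$.
Let $\omega,\omega'$ be normal states supported by $P_t$.
For every partition of $(0,t)$,
$$|(\omega-\omega')(D_t)|=\Big|\sum_I(\omega-\omega')(D_I)\Big|\le Ct\max_I\|(\omega-\omega')|_{\cA(I)}\|.$$
The right-hand side tends to $0$ with the mesh, so $D_t$ is a multiple of $P_t$.
The coefficient is additive and locally bounded in $t$.
We can thus define an inner product by
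$$R_t'^*R_t=t\inpr{R}{R'}P_t.$$
The space $K$ is complete because $\|R_t\|=\sqrt t\,\|R\|$.
It is separable because $R\mapsto R_1\xi$ is isometric for a unit vector $\xi\in P_1H$.

For an interval $I$ of length $s$, the formula
$$x\otimes(\lambda\Phi+1_I\otimes R)\mapsto\lambda x+R_sx$$
defines an isometry from $F(s)\otimes(\C\Phi\oplus(1_I\otimes K))$ into $E(s)$.
Take the tensor product of these isometries over a partition of $(0,t)$.
The domains increase under refinement, and their union is dense in $F(t)\otimes\Gamma_K(t)$.
By (\ref{root}) the isometries are compatible with refinement.
We obtain isometries $F(t)\otimes\Gamma_K(t)\to E(t)$, which are multiplicative by construction.
Let $\widehat F$ be their range, with projections $\widehat P_t$.

If $R$ is a root of $\widehat F$, then $R_tP_t$ is a root of $F$ whose range is orthogonal to $\widehat F(t)$.
Every root of $F$ has its range in $\widehat F(t)$, so $R_tP_t=0$.
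Since $R_t^*R_t=t\|R\|^2\widehat P_t$, we get $R=0$.
\end{proof}

\subsection{An invariance criterion}
In this subsection $M\subset E$ is a saturated subsystem with projections $P_t$.

\begin{lemma}\label{null}
Let $L_n\in(1-P_{2^{-n}})\cA(0,2^{-n})P_{2^{-n}}$ satisfy $\|L_n\|\le C2^{-n/2}$.
Then for every dyadic interval $J$,
$$\Lim\sum_{I\in\cD_n,\ I\subset J}\alpha_{\inf I}(L_n)P_J=0.$$
\end{lemma}

\begin{proof}
For a dyadic rational $t>0$, put
$$R_t=\Lim\sum_{0\le k<2^nt}\alpha_{k2^{-n}}(L_n)P_t.$$
The summands have mutually orthogonal ranges, so $\|R_t\|\le C\sqrt t$.
Also $R_t=(1-P_t)R_tP_t$, and (\ref{root}) holds for dyadic $s,t$.
In particular,
\begin{equation}\label{modulus}
\|R_t-R_sP_t\|\le C\sqrt{t-s},\quad s<t.
\end{equation}
For real $t$ we may therefore define $R_t$ as the norm limit of $R_sP_t$ as dyadic $s$ increases to $t$.
The norm bound and (\ref{modulus}) persist, and the latter shows that $R$ is strongly continuous.
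By continuity (\ref{root}) holds for all $s,t$.
Thus $R$ is a root, and so it vanishes.
Applying $\alpha_{\inf J}$ to $R_{|J|}$ gives the statement.
\end{proof}

\begin{lemma}\label{leak}
Let $T_t\in\cA(0,t)$, for dyadic $t\in(0,1]$, be a multiplicative family of contractions with $T_t\to1$ weakly as $t\to0$.
If
$$\|(1-P_t)T_tP_t\|\le C\sqrt t$$
for all such $t$, then $(1-P_t)T_tP_t=0$ for all such $t$.
\end{lemma}

\begin{proof}
For a dyadic interval $J$, put $S_J=T_JP_J$, $B_J=P_JS_J$, and $L_J=S_J-B_J$.
Both $S$ and $B$ are multiplicative.
Fix $t$ and a vector $\xi\in P_tH$.
By Lemma \ref{germ}(2),
$$\varepsilon_m=\sup\{\|T_J\xi-\xi\|;\ J\text{ dyadic},\ |J|\le2^{-m}\}\to0.$$
Take $m<n$ with $2^mt$ an integer.
All cells below are contained in $(0,t)$.
Telescoping gives
$$L_{(0,t)}\xi=\sum_{I\in\cD_n}\xi_I,\qquad \xi_I=B_{(0,\inf I)}L_IS_{(\sup I,t)}\xi.$$

For $I\in\cD_n$, let $J\in\cD_m$ be the cell containing it.
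Let $J^-$ and $J^+$ be the parts of $J$ to the left and to the right of $I$, and put
$$Z_I=B_{(0,\inf J)}L_IS_{(\sup J,t)}.$$
Then $\xi_I=Z_IP_{J^-}T_{J^-}T_{J^+}\xi$, so that
$$\|\xi_I-Z_I\xi\|\le2C\varepsilon_m2^{-n/2}.$$
Both $\xi_I$ and $Z_I\xi$ lie in the range of $P_{(0,\inf I)}(1-P_I)$, and these projections are mutually orthogonal for $I\in\cD_n$.
Hence
\begin{equation}\label{error}
\Big\|L_{(0,t)}\xi-\sum_{I\in\cD_n}Z_I\xi\Big\|\le2C\varepsilon_m,
\end{equation}
uniformly in $n$.
On the other hand,
$$\sum_{I\in\cD_n}Z_I\xi=\sum_{J\in\cD_m}B_{(0,\inf J)}\Big(\sum_{I\in\cD_n,\ I\subset J}L_IP_J\Big)S_{(\sup J,t)}\xi.$$
For fixed $m$, this tends weakly to $0$ along the ultrafilter by Lemma \ref{null}.
So (\ref{error}) gives $\|L_{(0,t)}\xi\|\le2C\varepsilon_m$, and we let $m\to\infty$.
\end{proof}

\subsection{Tensor products}

\begin{lemma}\label{sattensor}
If $M_i$ is saturated in $E_i$ for $i=1,2$, then $M_1\otimes M_2$ is saturated in $E_1\otimes E_2$.
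\end{lemma}

\begin{proof}
Realize $E_i$ by $\alpha^i$ on $\B(H_i)$, let $P^i_t$ be the projections of $M_i$, and let $R$ be a root of $M_1\otimes M_2$.
For a normal state $\psi$ of $\B(H_2)$ supported by $P^2_1$, we have
$$(\id\otimes\psi)(R_1)=\sum_{I\in\cD_n}(\id\otimes\psi)(R_I)P^1_1.$$
Each slice $(\id\otimes\psi)(R_I)$ is localized in $I$, and it is unchanged by multiplication by $1-P^1_I$ on the left and by $P^1_I$ on the right.
Put $L_n=(\id\otimes\psi)(R_{2^{-n}})$.
By Lemma \ref{germ}(1),
$$\max_{I\in\cD_n}\|(\id\otimes\psi)(R_I)-\alpha^1_{\inf I}(L_n)\|=o(2^{-n/2}).$$
After multiplication by $P^1_1$ on the right, these differences have mutually orthogonal ranges, so their sum tends to $0$ in norm.
Lemma \ref{null} now gives $(\id\otimes\psi)(R_1)=0$.
Since $\psi$ is arbitrary, $(1\otimes P^2_1)R_1=0$.
Symmetrically, $(P^1_1\otimes1)R_1=0$.

For $I\in\cD_n$, put $p^i_I=P^i_{(0,\inf I)}(1-P^i_I)P^i_{(\sup I,1)}$, and let $e_n=\sum_Ip^1_I\otimes p^2_I$.
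Multiplying the identity $R_1=\sum_IR_I(P^1_1\otimes P^2_1)$ by $(1-P^1_1)\otimes(1-P^2_1)$ on the left, we see that $e_nR_1=R_1$.
For each $i$ the projections $p^i_I$ are mutually orthogonal, and so
$$\|e_n(\eta_1\otimes\eta_2)\|^2\le\max_{I\in\cD_n}\|(1-P^1_I)\eta_1\|^2\,\|\eta_2\|^2\to0.$$
Thus $e_n\to0$ strongly.
It follows that $R_1=0$, and hence $R=0$.
\end{proof}

\section{The Weyl part and the index}

\subsection{Subsystems}
The main theorems all follow from the next statement.

\begin{theorem}\label{key}
Let $E$ be a product system, and let $M\subset E$ be a saturated subsystem that is isomorphic to a subsystem of some Weyl system.
Then $M$ contains every Weyl subsystem of $E$.
\end{theorem}

\begin{proof}
Let $F\subset E$ be a Weyl subsystem, and let $P_t$ and $Q_t$ be the projections of $M$ and $F$ respectively.

We first extend a given $U\in\cW(F)$ to $E$.
Choose unitaries on $F(2^{-n})$ as in Lemma \ref{approx}, and extend them by $1-Q_{2^{-n}}$ to unitaries $u_n\in\cA(0,2^{-n})$.
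We still have $\|1-u_n\|=o(2^{-n/3})$.
For dyadic $t\in(0,1]$, put
$$T_t=\Lim u_n^{\otimes(0,t)}.$$
This is a multiplicative family of contractions with $T_tQ_t=Q_tT_t=U_t$.
If $\omega$ is a normal state supported by $Q_1$, then $\omega(T_t)=\omega(U_t)\to1$.
Lemma \ref{germ}(2) gives $T_t\to1$ strongly as $t\to0$.

Next we show that $T_t$ commutes with $P_t$.
With $P=P_{2^{-n}}$, put $d_n=Pu_n^*Pu_nP$.
Then
$$\|P-d_n\|=\|(1-P)u_nP\|^2\le\|1-u_n\|^2=o(2^{-2n/3}).$$
By the assumption on $M$, Lemma \ref{second} applies and gives
$$\Lim d_n^{\otimes(0,t)}=\lambda(t)P_t,$$
where $0\le\lambda(t)\le1$ and $\lambda(s+t)=\lambda(s)\lambda(t)$.
For a unit vector $\xi\in P_tH$, the number $\lambda(t)$ is the limit of $\|P_tu_n^{\otimes(0,t)}\xi\|^2$ along the ultrafilter.
Weak lower semicontinuity of the norm yields
$$\|P_tT_t\xi\|^2\le\lambda(t),\qquad\|(1-P_t)T_t\xi\|^2\le1-\lambda(t).$$
The first inequality, with a fixed $\xi\in P_1H$, shows that $\lambda(t)>0$ for small $t$.
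Hence $\lambda(t)=e^{-ct}$ for a finite $c\ge0$.
The second inequality then gives $\|(1-P_t)T_tP_t\|\le\sqrt{ct}$, and Lemma \ref{leak} shows $(1-P_t)T_tP_t=0$.
The same argument applies to $u_n^*$ and $T_t^*$.
So $T_t$ commutes with $P_t$.

It follows that $T_J$ commutes with both $P_1$ and $Q_1$ for every dyadic interval $J$.
Hence $Q_1P_1Q_1\in\B(F(1))$ commutes with $T_JQ_1=U_JQ_1$.
As $U$ and $J$ vary, these operators generate $\B(F(1))$.
Therefore $Q_1P_1Q_1$ is a multiple of $Q_1$, and it is non-zero by Lemma \ref{polar}.
By multiplicativity there is $b\ge0$ with $Q_tP_tQ_t=e^{-bt}Q_t$ for all $t$.

Finally,
$$\|(1-P_t)Q_tP_t\|^2\le\|Q_t-Q_tP_tQ_t\|\le bt.$$
We can thus apply Lemma \ref{leak} once more, now to the family $Q_t$.
It shows that $P_1$ and $Q_1$ commute.
Then $Q_1P_1Q_1$ is a projection, so $b=0$ and $F\subset M$.
\end{proof}

\begin{theorem}\label{split}
Let $F$ be a subsystem of a Weyl system $E$, and let $K$ be its space of roots.
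Then $x\otimes\Phi\mapsto x$ extends to an isomorphism $F\otimes\Gamma_K\cong E$.
Moreover $F$ is a Weyl system, and $\Ind E=\Ind F+\dim K$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{key} to the saturated subsystem $\widehat F$ of Proposition \ref{hull}.
Since $E$ is a Weyl subsystem of itself, $\widehat F=E$.
The remaining statements follow from Theorem \ref{cramer} and Proposition \ref{sum}.
\end{proof}

Taking $F$ to be one-dimensional, we see that a Weyl system with a unit is exponential.
So the type dichotomy of \cite{BS}, \cite{I2} holds for all Weyl systems.

\begin{theorem}\label{part}
Let $E$ be a product system with a Weyl subsystem $F$.
Then $\widehat F\cong F\otimes\Gamma_K$ is the largest Weyl subsystem of $E$.
If $E$ is spatial, its largest Weyl subsystem is its type I part.
\end{theorem}

\begin{proof}
The subsystem $\widehat F$ is saturated, and it is a Weyl system by Theorem \ref{cramer}.
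Theorem \ref{key} gives the first statement.
If $E$ is spatial, take $F$ to be spanned by a unit.
Then $\widehat F\cong\Gamma_K$ is generated by units.
It contains every unit of $E$, since a unit spans a Weyl subsystem.
\end{proof}

\subsection{The addition formula}

\begin{definition}
The \emph{Weyl part} $E^\w$ of a product system $E$ is its largest Weyl subsystem, and we put $\Ind E=\Ind E^\w$.
If $E$ has no Weyl subsystem, we put $E^\w=0$ and $\Ind E=\infty$.
\end{definition}

\begin{theorem}\label{tensor}
For all product systems $E_1$ and $E_2$,
$$(E_1\otimes E_2)^\w=E_1^\w\otimes E_2^\w.$$
\end{theorem}

\begin{proof}
Suppose first that $E_1^\w$ and $E_2^\w$ are non-zero.
They are saturated by Theorem \ref{part}.
Their tensor product is a Weyl system, and it is saturated by Lemma \ref{sattensor}.
By Theorem \ref{key} it is the Weyl part of $E_1\otimes E_2$.

It remains to show that if $M=(E_1\otimes E_2)^\w$ is non-zero, then $E_1$ and $E_2$ have Weyl subsystems.
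By the case just proved, $M\otimes M$ is the Weyl part of $(E_1\otimes E_2)^{\otimes2}$.
It is therefore invariant under the automorphism that exchanges the two copies of $E_2$.
For the projections $P_t$ of $M$, this means
$$P_t^{11}P_t^{22}=P_t^{12}P_t^{21}.$$
By Lemma \ref{swap}, $P_t$ is the tensor product of two non-zero projections.
These are uniquely determined, so they form multiplicative families.
Thus $M=M_1\otimes M_2$ with subsystems $M_i\subset E_i$, and both are Weyl systems by Theorem \ref{cramer}.
\end{proof}

\begin{theorem}\label{index}
The number $\Ind E$ is an isomorphism invariant of product systems, and hence a cocycle conjugacy invariant of $E_0$-semigroups.
It has the following properties.
\begin{itemize}
\item[(1)] If $E$ is spatial, then $\Ind E$ is Arveson's index.
\item[(2)] If $E$ arises from a sum system $G$, then $\Ind E=\ind G$.
\item[(3)] $\Ind(E_1\otimes E_2)=\Ind E_1+\Ind E_2$ for all $E_1$ and $E_2$.
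\item[(4)] If $F$ is a subsystem of $E$, then $\Ind F\le\Ind E$. Moreover $F^\w\ne0$ if and only if $E^\w\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
Invariance is clear from the definition.
Parts (1) and (2) follow from Theorem \ref{part} and Proposition \ref{sum}, and (3) follows from Theorems \ref{tensor} and \ref{cramer}.
For (4), we clearly have $F^\w\subset E^\w$.
If $E^\w\neq0$, Lemma \ref{polar} gives a subsystem of $F$ isomorphic to a subsystem of $E^\w$.
Theorem \ref{split} then shows that $F^\w\ne0$ and $\Ind F^\w\le\Ind E^\w$.
\end{proof}

\section{Morphisms and minimal subsystems}
By a \emph{contractive morphism} $T:E\to F$ we mean a measurable family of non-zero contractions $T_t:E(t)\to F(t)$ with $T_{s+t}=T_s\otimes T_t$.

\begin{theorem}\label{morphism}
Let $T:E\to F$ be a contractive morphism between Weyl systems.
Then there are Hilbert spaces $K,K'$ and an isomorphism $\Lambda:E\otimes\Gamma_K\to F\otimes\Gamma_{K'}$ such that
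$$\inpr{T_tx}{y}=\inpr{\Lambda_t(x\otimes\Phi)}{y\otimes\Phi},\quad x\in E(t),\ y\in F(t).$$
Consequently, two Weyl systems admit a contractive morphism if and only if they become isomorphic after tensoring with exponential systems.
\end{theorem}

\begin{proof}
We use the amalgamated product of Bhat and Mukherjee \cite{BM}.
Let $D(t)$ be the Hilbert space spanned by isometric copies of $E(t)$ and $F(t)$ with $\inpr{x}{y}=\inpr{T_tx}{y}$.
The multiplications of $E$ and $F$ induce isometries $D(s+t)\to D(s)\otimes D(t)$, so that $D$ is an inclusion system.
The product system $N$ generated by $D$ contains $E$ and $F$ as subsystems, with the same mutual inner products.

We check that $N$ has a measurable structure.
Realize $E$ and $F$ by $E_0$-semigroups on $\B(H)$ and $\B(H')$.
The identifications $H=E(t)\otimes H$ and $H'=F(t)\otimes H'$ give isometries
$$V_t:H\oplus H'\to D(t)\otimes(H\oplus H').$$
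The maps $X\mapsto V_t^*(1\otimes X)V_t$ form a semigroup of normal unital completely positive maps whose inclusion system is $D$.
Its diagonal corners are the two $E_0$-semigroups.
Its off-diagonal corner $y\mapsto T_t\otimes y$ is a measurable semigroup of injective normal contractions.
The predual of this corner is thus a measurable contraction semigroup on a separable Banach space, consisting of operators with dense range, and so it is strongly continuous.
Hence the completely positive semigroup has a minimal $E_0$-dilation \cite{B1}.
By \cite[Section 2]{BM}, the product system of a minimal dilation is the one generated by the inclusion system, which here is $N$.

Theorem \ref{part}, applied to $E\subset N$ and to $F\subset N$, gives
$$E\otimes\Gamma_K\cong N^\w\cong F\otimes\Gamma_{K'},$$
and the composition is the required $\Lambda$.
Conversely, if such tensor products are isomorphic, then $E$ and $F$ are subsystems of one product system, and Lemma \ref{polar} provides a contractive morphism.
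\end{proof}

Call a product system \emph{minimal} if it has no proper subsystem.
In a spatial system, the minimal subsystems are spanned by units, and they generate the type I part.
This picture persists whenever the index is finite.

\begin{cor}\label{core}
Let $E$ be a product system with $\Ind E<\infty$.
Then $E$ has a minimal subsystem $F$, and every subsystem of $E$ contains a copy of $F$.
In particular, $F$ is unique up to isomorphism.
The minimal subsystems generate $E^\w$, and
$$E^\w\cong F\otimes\Gamma_{\C^m},\qquad m=\Ind E-\Ind F.$$
\end{cor}

\begin{proof}
Choose a subsystem $F\subset E^\w$ of least index.
By Theorem \ref{split}, a proper subsystem of $F$ would have smaller index, so $F$ is minimal.
The same theorem gives the decomposition of $E^\w$.
By Lemma \ref{polar}, every subsystem of $E$ contains a copy of $F$.
So every minimal subsystem is a Weyl system and lies in $E^\w$.
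The minimal subsystems $F\otimes\C u$, with $u$ a unit of $\Gamma_{\C^m}$, already generate $E^\w$.
\end{proof}

\begin{cor}
Let $E$ be the product system of a sum system $G$.
\begin{itemize}
\item[(1)] No subsystem and no tensor factor of $E$ is of type II.
\item[(2)] $E$ is not a tensor product of more than $\ind G$ non-trivial product systems.
\item[(3)] If $E'$ is a Weyl system and $E\otimes S\cong E'\otimes S'$ for systems $S,S'$ of type $\mathrm{II}_0$, then $E\cong E'$.
\item[(4)] Suppose that $E$ is of type III and $\ind G=1$. Then $E$ is minimal. For $m\ge1$ and every spatial system $S$ of Arveson index $k$, the system $E^{\otimes m}\otimes S$ is of type III and has index $m+k$.
\end{itemize}
\end{cor}

\begin{proof}
Subsystems and tensor factors of $E$ are Weyl systems by Theorems \ref{split} and \ref{cramer}, which gives (1).
A non-trivial Weyl system has positive index, which gives (2).
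For (3), take Weyl parts.
In (4), a proper subsystem of $E$ would have index $0$, and so it would be spanned by a unit.
The Weyl part of $E^{\otimes m}\otimes S$ is $E^{\otimes m}\otimes S^\w$, of index $m+k$.
A tensor product with a unitless factor is unitless \cite{Arv2}.
\end{proof}

Part (4) applies to the type III systems coming from perturbations of the shift of multiplicity one, since these have index $1$ by \cite[Section 5]{I2}.
They include the examples of Tsirelson \cite{T}, as described in \cite{I1}, and those of \cite{IS1}.
In particular, $\Ind$ takes every value $1,2,\dots,\infty$ on type III systems.

\begin{remark}\label{scope}
The Weyl part can vanish.
Suppose that $\alpha$ acts on an infinite tensor product $\bigotimes_j(H_j,\xi_j)$ and restricts to an $E_0$-semigroup $\alpha^j$ on each $\B(H_j)$.
Then $\cA(0,t)$ is generated by the corresponding algebras of the $\alpha^j$.
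If every $\alpha^j$ is of type I, the product system $E$ of $\alpha$ is a Weyl system, whatever the reference vectors are.
If every $\alpha^j$ is of type $\mathrm{II}_0$, Theorem \ref{tensor} shows that $E^\w$ is dominated by the projection onto the unit of each factor.
So its fibres have dimension at most one, and $E^\w=0$ when $E$ is of type III.
Type III systems built from infinitely many type $\mathrm{II}_0$ factors appear in \cite{F}.
For systems of this kind our index gives no further information.
We have not determined the Weyl parts of the Toeplitz CAR flows of \cite{P1}, \cite{IS2}.
\end{remark}

\end{document}
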